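\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Infinite-dimensional attractors of wave equations\\
with nonlinear damping and critical nonlinearity}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wave equations with a strictly increasing nonlinear damping $h(u_t)$ have compact global or pullback attractors even when $h'(0)=0$, as for $h(u_t)=u_t^3$. We show that these attractors need not be finite-dimensional. In a ball, and in every smooth bounded domain of $\R^3$ with a multiple Dirichlet eigenvalue, each smooth damping with $h'(0)=0$ admits a smooth nonlinearity of cubic growth and a smooth time-independent force for which the global attractor has infinite Hausdorff dimension. The equation is then a scalar autonomous gradient system. For time-dependent forces, we obtain pullback attractors of infinite topological dimension in every smooth bounded domain, with the nonlinearity $u^3$ and an arbitrarily small smooth force.
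\end{abstract}

\section{Introduction}

A body vibrating in a resisting medium loses energy at a rate which often depends nonlinearly on its velocity. A standard model, on a bounded domain $\Omega\subset\R^3$ with smooth boundary, is
\begin{equation}\label{eq}
u_{tt}+h(u_t)-\Delta u+f(u)=g(x,t),\qquad u|_{\partial\Omega}=0,
\end{equation}
with initial data for $(u,u_t)$ in the energy space $X=H_0^1(\Omega)\times L^2(\Omega)$. One studies its attractor in the hope that the long-time dynamics has only finitely many degrees of freedom.

Our assumptions on the damping and the nonlinearity are
\begin{gather}
\begin{gathered}
h\in C^\infty(\R)\ \text{is strictly increasing},\qquad h(0)=0,\qquad \liminf_{|s|\to\infty}h'(s)>0,\\
|h(s)|\le C(1+|s|^p)\quad\text{for some }p<5,
\end{gathered}\label{h}\\
h'(0)=0,\label{deg}\\
f\in C^\infty(\R),\qquad f(u)=u^3\quad\text{for }|u|\ge2.\label{f}
\end{gather}
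The main example is $h(s)=s^3$. As in \cite{SCD}, cubic growth of $f$ is called critical.

Let us review what is known. The existence theory is insensitive to the degeneracy \eqref{deg}. For autonomous problems we refer to Feireisl \cite{Fe}, Sun, Yang \& Zhong \cite{SYZ} and Chueshov \& Lasiecka \cite{CL}. For time-dependent forces, Sun, Cao \& Duan \cite{SCD} constructed the pullback attractor for every $g\in L^\infty(\R;L^2(\Omega))$.

The situation is different for the dimension. Finite-dimensionality was proved for linear damping by Ghidaglia \& Temam \cite{GT}, for nonlinear damping by Pra\v z\'ak \cite{Pr} and in \cite{CL}, and for kernel sections of non-autonomous equations by Zhou \& Wang \cite{ZW}. Recently Lasiecka \& Narciso \cite{LN} reached quintic damping together with quintic sources. These results require the damping to be non-degenerate at the origin. For a degenerate \emph{nonlocal} damping, Tang, Yan, Xu \& Zhong \cite{TYXZ} showed that the dimension is still finite. To our knowledge, it has remained undecided whether the same is true for \eqref{eq} under \eqref{deg}.

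In this paper we give a negative answer, for every $h$ satisfying \eqref{h}--\eqref{deg}, in two settings.
\begin{enumerate}
\item[\bf I.] \textbf{Autonomous equations} (Theorem \ref{main}). If the Dirichlet Laplacian of $\Omega$ has a multiple eigenvalue, then there are $f$ satisfying \eqref{f} and $g\in C_c^\infty(\Omega)$ for which the global attractor has infinite Hausdorff dimension, and hence infinite fractal dimension.
\item[\bf II.] \textbf{Non-autonomous equations} (Theorem \ref{nonaut}). For every $\Omega$ and for $f(u)=u^3$, there is an arbitrarily small smooth force for which every fiber of the pullback attractor contains topological balls of all finite dimensions.
\end{enumerate}

The first result is the main one. There the energy is a strict Lyapunov function and every equilibrium has finite Morse index, so there is no recurrent motion which could excite infinitely many modes. We use a different mechanism. A solution leaves a degenerate equilibrium very slowly, and on its way it makes infinitely many binary choices, like a ball on a Galton board. Tiny ripples in the graph of $f$ make it emit wave pulses, whose frequencies are Doppler shifted according to these choices. Because of \eqref{deg}, the damping coefficient has a finite integral over the whole past. The pulses therefore survive, and the present state keeps a record of the choices.

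Infinite-dimensional attractors in bounded domains are known for parabolic equations with degenerate diffusion \cite{EZ}. Attractors of large dimension, or with pathological geometry, were constructed with the help of specially designed nonlocal nonlinearities by Turaev \& Zelik \cite{TZ} and by Eden, Kalantarov \& Zelik \cite{EKZ}. In \eqref{eq} the nonlinearity is a single function of one real variable. The principle that chaotic forcing of weakly contracted variables produces large dimension is that of Kaplan, Mallet-Paret \& Yorke \cite{KMY}. We also use Wa\.zewski's retraction argument \cite{Wa}, the anti-integrable limit of Aubry \& Abramovici \cite{AA}, and a feedback on low modes of the kind used in data assimilation \cite{AOT}.

Throughout, $|\cdot|_p$ is the norm of $L^p(\Omega)$. We write $a\ls b$ for $a\le Cb$, and $a\asymp b$ for $a\ls b\ls a$.

The plan is as follows. Background material is collected in \S2, and a criterion for infinite dimension is given in \S3. In \S4 we prepare the mechanism which produces the binary choices. The autonomous and non-autonomous results are proved in \S5 and \S6, and \S7 contains some remarks.

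\section{Preliminaries}

\subsection{Attractors}

\begin{lemma}[{\cite[Lemma 5.1, Theorem 5.2]{SCD}}]\label{exist}
Assume \eqref{h}, \eqref{f} and $g\in L^\infty(\R;L^2(\Omega))$. Then \eqref{eq} is globally well posed in $X$ and has a pullback attractor. This is an invariant family of compact sets $\cA(t)\subset X$ such that the values at time $t$ of the solutions starting at time $t_0$ in a given bounded set approach $\cA(t)$ uniformly as $t_0\to-\infty$.
\end{lemma}

If $g$ does not depend on $t$, then $\cA(t)\equiv\cA$ is the global attractor. We only need the following consequence of the attraction property:
\begin{equation}\label{past}
\text{if a solution is bounded in $X$ on $(-\infty,t]$, then }(u,u_t)(t)\in\cA(t).
\end{equation}

\subsection{Regular solutions}

We work in the spaces
\[
V=\{u\in H^3(\Omega):\ u=\Delta u=0\text{ on }\partial\Omega\},\qquad \cH=(H^4(\Omega)\cap V)\times V.
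\]
Thus $V$ is the domain of $(-\Delta)^{3/2}$. Recall that $H^3\subset C^1(\bar\Omega)$ is an algebra and that $H^4\subset C^{2,1/2}(\bar\Omega)$. If $a\in H^3$ and $\nabla a=0$ on $\partial\Omega$, then multiplication by $a$ acts on $V$ with norm $\ls\|a\|_{H^3}$.

Since $h'\ge0$, condition \eqref{deg} implies $h''(0)=0$. Hence $u\mapsto h(u)$ is a smooth map from $H^3\cap H_0^1$ into $V$, and
\begin{equation}\label{hest}
\|h^{(l)}(u)\|_{H^3}\le C_l\|u\|_{H^3}^{\max\{3-l,0\}}\qquad\text{for }\|u\|_{H^3}\le1.
\end{equation}
The equations considered below are therefore smooth semilinear perturbations of a linear group on $\cH$, and are locally well posed there. Solutions which are bounded in $\cH$ have bounded $u$ and $u_t$. For two such solutions on a compact time interval, the energy estimate applies in both time directions and gives
\begin{equation}\label{bilip}
\|(u-\tilde u,u_t-\tilde u_t)(t)\|_X\asymp\|(u-\tilde u,u_t-\tilde u_t)(t')\|_X .
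\end{equation}

\subsection{The local Weyl law}

Let $\lambda_i$ and $\varphi_i$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\Delta$. Uniformly for $x$ in a compact subset of $\Omega$,
\begin{equation}\label{weyl}
\sum_{\lambda_i\le\nu^2}\varphi_i(x)^2=\frac{\nu^3}{6\pi^2}+O(\nu^2)\qquad(\nu\to\infty);
\end{equation}
see \cite[\S17.5]{Ho}.

\section{Criterion for infinite Hausdorff dimension}

Put
\[
N_k=2^{k!},\qquad J_k=\lfloor N_k^{1/4}\rfloor,\qquad \phi(r)=\exp\big(-\exp(|\log r|^{1/3})\big)\quad(0<r<1),
\]
and $\phi(0)=0$. Note that $\phi(r)=o(r^D)$ as $r\to0$, for every $D$.

\begin{lemma}[Criterion for infinite dimension]\label{crit}
Let $c_k\in(0,1)$ decrease to $0$, with $|\log c_k|\le k^2(k!)^2$ for large $k$. Suppose that there is a map $\Xi:\prod_{k\ge k_1}\{0,1\}^{J_k}\to\cA$ such that
\[
\|\Xi(\beta)-\Xi(\tilde\beta)\|_X\ge c_k\quad\text{whenever the $k$-th components of $\beta$ and $\tilde\beta$ differ}.
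\]
Then every countable cover of $\cA$ by sets of sufficiently small diameters $r_i$ satisfies $\sum_i\phi(r_i)\ge1$. In particular, $\dim_H\cA=\infty$.
\end{lemma}

\begin{proof}
Give the product its uniform probability measure. Let $E\subset X$ have diameter $r<c_k$. All points of $\Xi^{-1}(E)$ have the same $k$-th component, so this set has outer measure at most $2^{-J_k}$. If $r=0$, the outer measure is zero. Otherwise choose $k$ with $c_{k+1}\le r<c_k$. We have $|\log c_{k+1}|^{1/3}=o(k!)$ and $\log J_k\asymp k!$. Hence $2^{-J_k}\le\phi(c_{k+1})\le\phi(r)$ for large $k$. Summing over the cover gives the claim.
\end{proof}

\section{A technical method for prescribing itineraries}

The binary choices will be made by an equation close to $\eta''=b(q(\tau)+\eta)$. The shift $q$ alternately places two potential hills under the particle $\eta$ and removes them. The next lemma provides strict sub- and supersolutions $\zeta\mp\rho$ which visit the hills in any given order. Fix $d=1/200$.

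\begin{lemma}[Tubes with prescribed itinerary]\label{tube}
There are a constant $K$ and smooth functions $b,\rho,q$ with the following properties. The functions $b$, $\rho$, $q'$ are $1$-periodic, $b$ has mean zero, and
\[
|b|\le K,\qquad 2d\le\rho\le3d,\qquad |q(\tau)-\tau|\le1.
\]
For each $\varsigma\in\{-1,1\}^{\mathbb Z}$ there is a smooth function $\zeta$, with $|\zeta|\le20d$, such that:
\begin{enumerate}
\item[(i)] $q'=\zeta'=\rho'=0$ at the integers, and $q'=0$ on each interval $[j+0.3,j+0.7]$, $j\in\mathbb Z$;
\item[(ii)] $\pm\big(b(q+\zeta\pm\rho)-(\zeta\pm\rho)''\big)\ge d$ on $\R$;
\item[(iii)] if $|\eta-\zeta|\le\rho$ and $|\eta''-b(q+\eta)|\le d$ on $[j+0.3,j+0.7]$, then on that interval
\[
|\eta'|\le16d\ \text{ if }\varsigma_{j+1}=\varsigma_j,\qquad |\eta'|\ge60d\ \text{ if }\varsigma_{j+1}\ne\varsigma_j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi:[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$, and affine on $[\frac14,\frac34]$, with $\psi(\frac14)=\frac1{40}$ and $\psi(\frac34)=\frac{39}{40}$. Set
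\[
\zeta(\tau)=20d\big(\varsigma_j+(\varsigma_{j+1}-\varsigma_j)\psi(\tau-j)\big),\qquad j\le\tau\le j+1 .
\]
Then $|\zeta-20d\varsigma_j|\le d$ for $|\tau-j|\le\frac14$, and on $[j+\frac14,j+\frac34]$ the slope of $\zeta$ is $0$ or $\pm76d$.

Fix a smooth even $1$-periodic $\chi_0\ge0$ of mean $1$, supported in $(-\frac14,\frac14)+\mathbb Z$, and put $K=\sup|\psi''|+\sup\chi_0+1$. Let $b$ be odd, $1$-periodic and supported in $[-25d,25d]+\mathbb Z$, with $|b|\le K$ and
\[
b=-K\text{ on }[16d,19d],\qquad b=K\text{ on }[21d,24d].
\]
For small $\varepsilon\in(0,\frac1{20})$, let $q$ be nondecreasing, with $q(\tau+1)=q(\tau)+1$, $q=0$ on $[-\frac14,\frac14]$ and $q=\frac12$ on $[\frac14+\varepsilon,\frac34-\varepsilon]$. Let $0\le\chi_1\le1$ be smooth, even and $1$-periodic, equal to $1$ on the two remaining intervals of length $\varepsilon$, and of mean $\bar\chi_1\le d/K$. Choose an even periodic $\rho$ with
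\[
\rho''=-d-K\chi_1+(d+K\bar\chi_1)\chi_0 .
\]
Then $|\rho'|\le d$, so we can arrange that $2d\le\rho\le3d$. Property (i) is clear.

For $|\tau-j|\le\frac14$ we have $\zeta\pm\rho\in20d\varsigma_j\pm[d,4d]$. Hence $b(q+\zeta\pm\rho)=\pm K$, and (ii) follows from the choice of $K$. Elsewhere $\zeta''=0$. On the intervals of length $\varepsilon$ we have $\rho''=-d-K$. On $[j+\frac14+\varepsilon,j+\frac34-\varepsilon]$ we have $\rho''\le-d$ and $b(q+\eta)=0$ for all $|\eta|\le23d$. This proves (ii).

In (iii), we therefore have $|(\eta-\zeta)''|\le d$. The mean value theorem gives $|(\eta-\zeta)'|\le 6d/0.4+0.4d\le16d$.
\end{proof}

\section{Global attractors for an autonomous wave equation}

\subsection{Mathematical setting}

In this section $-\Delta$ is assumed to have a Dirichlet eigenvalue $\lambda$ of multiplicity at least two. This holds for a ball, and for every solid of revolution. Our main result is the following.

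\begin{theorem}[Infinite-dimensional global attractor]\label{main}
Let $\Omega$ be as above, and let $h$ satisfy \eqref{h}--\eqref{deg}. There are $f$ satisfying \eqref{f} and a time-independent $g\in C_c^\infty(\Omega)$ such that the global attractor of \eqref{eq} satisfies
\[
\dim_H\cA=\infty\quad\text{in }X.
\]
More precisely, $\cA$ has positive Hausdorff measure with respect to the gauge function $\phi$ of \S3.
\end{theorem}

We first define $f$ and $g$, and then prove four lemmas from which the theorem follows.

\medskip\noindent\emph{The equilibrium.}
Put $L=-\Delta-\lambda$. Decompose $w=w^-+w^0+w^+$ according to the negative, zero and positive spectrum of $L$, and let $Pw=w^+$ and $Q=I-P$. Define $k_x\in\ker L$ by $(w^0,k_x)=w^0(x)$. The map $x\mapsto k_x$ is analytic in $\Omega$, and its values span $\ker L$. So there are nearby points $x_+\neq x_-$ in $\Omega$ such that $k_{x_+}$ and $k_{x_-}$ are neither parallel nor orthogonal. Set
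\[
\alpha_\pm=|k_{x_\pm}|_2,\qquad e_\pm=\pm k_{x_\pm}/\alpha_\pm,\qquad\theta=(e_+,e_-),\qquad 0<|\theta|<1 .
\]
We describe $w^0$ by $s=(w^0,e_+)$, by $y=(w^0,e_-)$, and by its component $w^\perp$ orthogonal to $e_\pm$.

Choose $u_*\in C_c^\infty(\Omega)$ with $|u_*|<1$ except at $x_\pm$, and
\[
u_*(x)=\pm(1-\alpha_\pm|x-x_\pm|^2)\quad\text{near }x_\pm .
\]
Let $g=Lu_*$. For $u=u_*+w$ put $\Phi_\pm=(\pm u-1)/\alpha_\pm$. Near $x_\pm$ we have
\begin{equation}\label{Phi}
\Phi_\pm=\pm w/\alpha_\pm-|x-x_\pm|^2 .
\end{equation}

\medskip\noindent\emph{The slow potentials.}
For $\tau\le-2$ write $n=|\tau|$, and put
\[
S(\tau)=n^{-30},\qquad Y(\tau)=\tfrac{60}{61}n^{-61/2},\qquad \gamma(\tau)=e^{-(\log n)^2},\qquad v=\gamma S'.
\]
Thus $S'=30S/n$ and $Y'=S'/\sqrt n$. Let $B$ be a periodic primitive of $b$. Define $U=W=0$ on $(-\infty,0]$, and
\[
U(S(\tau))=v^2\Big(\frac1{2(1-\theta^2)}+\frac{q'(\tau)}{\theta\sqrt n}\Big),\qquad W(Y(\tau))=\frac{v^2B(\tau)}n .
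\]
Since $v'/v=O(n^{-1}\log n)$, differentiation gives
\begin{equation}\label{forces}
\begin{aligned}
\theta U'(S(\tau))&=\gamma^2Y'\big(q''(\tau)+O(n^{-1/3})\big),\\
W'(Y(\tau))&=\gamma^2Y'\big(b(\tau)+O(n^{-1/3})\big).
\end{aligned}
\end{equation}
Moreover, for large $n$ and all $l\ge0$,
\begin{equation}\label{UW}
\sup_{s\le S(\tau+3)}|U^{(l)}(s)|+\sup_{y\le Y(\tau+3)}|W^{(l)}(y)|\le C_l\,v^2(n^2/S)^l .
\end{equation}
In particular, $U$ and $W$ are smooth near $0$. Put
\[
\widetilde U(s)=\pi^{-2}\int_\R U''(s-\xi^2)\,d\xi ,
\]
and define $\widetilde W$ in the same way. These functions are smooth near $0$ and vanish on $(-\infty,0]$. On the ranges in \eqref{UW}, their $l$-th derivatives are $O(S^{1/2}v^2(n^2/S)^{l+2})$. Polar coordinates in $\R^4$ give
\begin{equation}\label{abel}
\int_{\R^3}\widetilde U(s-|x|^2)\,dx=\int_0^\infty U''(s-\xi)\,\xi\,d\xi=U(s),
\end{equation}
and likewise for $W$.

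\medskip\noindent\emph{The ripples.}
Let $M_k\ge2000$ be integers tending to infinity. They will be chosen at the end. For all $k$ beyond a fixed large number, put
\[
\gamma_k=\gamma(-N_k),\qquad\omega_k=\gamma_k^{-1/100},\qquad c_k=\omega_k^{-M_k},
\]
and $I_k=\{-N_k,\dots,-N_k+J_k-1\}$. Note that $\omega_{k-1}=\omega_k^{1/k^2}$ and $N_k=\omega_k^{o(1)}$. For $j\in I_k$ let
\[
s_j=S(j+\tfrac12),\qquad \nu_j^0=\omega_k\Big(1+\frac{j+N_k}{J_k}\Big),\qquad\kappa_j=\frac{\nu_j^0}{v(j+\frac12)} .
\]
Fix a nonzero $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$, and set
\[
\Psi_k(\xi)=\frac{d^3}{d\xi^3}\big(\chi(\xi/N_k^3)\cos\xi\big),\qquad
R_k(s)=\sum_{j\in I_k}c_k\kappa_j^{3/2}\Psi_k(\kappa_j(s-s_j)).
\]
The function $R_k$ is supported in $[S(-N_k),S(-N_k+J_k)]$. Since $\kappa_j\ls\omega_k^{102}$,
\begin{equation}\label{Rk}
\|R_k\|_{C^l}\le C_l\,\omega_k^{102(l+2)-M_k},\qquad\text{and in particular}\quad\|R_k\|_{C^5}\ls\gamma_k^{10}.
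\end{equation}
Hence $R=\sum_kR_k$ is smooth and vanishes on $(-\infty,0]$.

\medskip\noindent\emph{The nonlinearity.}
On a small neighbourhood of $[-1,1]$ define
\begin{equation}\label{deff}
f(u)=-\lambda u-\alpha_+^{-1}\widetilde U'(\Phi_+)+\alpha_-^{-1}\widetilde W'(\Phi_-)-R(\Phi_+).
\end{equation}
Extend $f$ to $\R$ so that \eqref{f} holds. The solutions constructed below take their values in the neighbourhood where \eqref{deff} applies. In terms of $w=u-u_*$, equation \eqref{eq} reads
\begin{equation}\label{weq}
\ddot w+Lw=G(w)-h(\dot w),\qquad G(w)=-f(u_*+w)-\lambda(u_*+w).
\end{equation}
Dots denote derivatives in $t$. With $\bw=(w,\dot w)$ we also write it as
\[
\dot\bw=\cL\bw+\cG(\bw),\qquad\cL(w,w_1)=(w_1,-Lw),\qquad\cG(w,w_1)=(0,G(w)-h(w_1)).
\]
We norm $\cH$ so that $P$ is an orthogonal projection and $e^{t\cL}$ is unitary on $P\cH$.

\subsection{Slow trajectories}

\begin{lemma}[Trajectories with prescribed itinerary]\label{slow}
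Let $n_0$ be sufficiently large. For every $\varsigma\in\{-1,1\}^{\mathbb Z}$ there is a solution $\bw\in C((-\infty,0];\cH)$ of \eqref{weq} for which
\begin{equation}\label{coord}
s=S(\tau),\qquad y=Y(q(\tau)+\eta),
\end{equation}
where $\tau=\tau(t)$ increases from $-\infty$ to $-n_0$. Regarding $\eta$ as a function of $\tau$, we have
\begin{gather}
|w^0|_2\ls S,\qquad|\dot w^0|_2\ls v,\qquad\|\bw-\bw^0\|_\cH\ls\gamma^{3/2},\label{size}\\
|\eta-\zeta|\le\rho,\qquad|\eta'|\ls1,\qquad|\eta''-b(q+\eta)|\le d/2,\label{eta}\\
\dot s=v\Big(1+\frac{q'/\theta+\theta\eta'}{\sqrt n}+O(1/n)\Big).\label{speed}
\end{gather}
Neither $n_0$ nor the constants depend on $\varsigma$ or on the sequence $(M_k)$.
\end{lemma}

\begin{proof}
Write $w^-=\sum_{i=1}^\ell r_i\varphi_i$, and consider the region
\begin{equation}\label{block}
|\eta-\zeta(\tau)|\le\rho(\tau),\qquad|r_i|\le\gamma^{3/2}\quad(1\le i\le\ell).
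\end{equation}
Fix an integer $n_1>n_0$. For $(p_0,\dots,p_\ell)\in[-1,1]^{\ell+1}$, start a solution at $\tau=-n_1$ with
\[
\dot s=v,\qquad\eta=\zeta+p_0\rho,\qquad\eta'=0,\qquad r_i=p_i\gamma^{3/2},\qquad\dot r_i=p_i\tfrac d{dt}\gamma^{3/2},
\]
and with zero position and velocity in the components $w^\perp$ and $w^+$.

We claim that \eqref{size}--\eqref{speed} hold, uniformly in $n_1$, as long as $\tau\le-n_0$ and \eqref{block} holds. By continuity we may assume that
\begin{equation}\label{boot}
\tfrac12v\le\dot s\le2v,\qquad|\eta'|\le K+4,\qquad|\dot w^\perp|_2\le v/n,\qquad\|\bw-\bw^0\|_\cH\le\gamma^{4/3},
\end{equation}
provided that we improve these bounds for large $n_0$. They imply the first two estimates in \eqref{size}, as well as $|\dot y|\ls v/\sqrt n$ and $\|\dot w\|_V\ls\gamma$. They also imply $\dot\tau\asymp\gamma$, and therefore
\begin{equation}\label{rule}
\int^t\gamma^{1+\beta}n^{\beta'}\,dt'\ls\gamma^\beta n^{\beta'+1}\qquad(\beta>0,\ \beta'\in\R),
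\end{equation}
where the integral is taken over the past of the solution.

\emph{Step 1. The nonlinear term.}
By \eqref{Phi}, $\Phi_\pm$ can be positive only where $|x-x_\pm|\ls S^{1/2}$. On these two sets, respectively,
\begin{equation}\label{mainterm}
\Phi_+=s-|x-x_+|^2+O(S^{3/2}),\qquad\Phi_-=y-|x-x_-|^2+O(S^{3/2}).
\end{equation}
Since $S^{3/2}=o(Y')$, we have $\Phi_+\le S(\tau+1)$ and $\Phi_-\le Y(\tau+3)$. By \eqref{Rk}, the $C^5$ norm of $R$ on this range is $O(\gamma^{10})$. All this remains true on the ball of radius $\gamma$ about $\bw(t)$ in $\cH$. On that ball, \eqref{hest} and \eqref{UW} give
\begin{equation}\label{Gest}
\|G\|_V+\|\cG'\|_{\cH\to\cH}\ls\gamma^2n^C,\qquad\|\cG''\|\ls\gamma .
\end{equation}
Also $\|h(\dot w)\|_V\ls\gamma^3$.

\emph{Step 2. The components outside the kernel.}
The function $\bz=\bw^+-(L^{-1}PG(w),0)$ satisfies
\[
\dot\bz=\cL\bz-\big(L^{-1}PG'(w)\dot w,\ Ph(\dot w)\big)=\cL\bz+O(\gamma^3n^C)\quad\text{in }\cH .
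\]
By unitarity and \eqref{rule}, $\|\bw^+\|_\cH\ls\gamma^2n^C$. Next,
\begin{equation}\label{ri}
\ddot r_i=(\lambda-\lambda_i)r_i+O(\gamma^2n^C),\qquad\lambda-\lambda_i>0 .
\end{equation}
Thus $r_i$ and $\ddot r_i$ are $O(\gamma^{3/2})$. So is $\dot r_i$, by the mean value theorem on $[t-1,t]$, or by the initial condition during the first unit of time. This proves the last estimate in \eqref{size}.

\emph{Step 3. The motion in the kernel.}
The projection of $G(w)$ onto $\ker L$ is $\int G(w)k_x\,dx$. In this integral, replace $\Phi_\pm$ by the main terms in \eqref{mainterm}, and $k_x$ by $k_{x_\pm}$. The integrand is supported on a set of measure $O(S^{3/2})$, so the error is
\[
O\big(S^{3/2}\cdot S^{1/2}v^2(n^2/S)^4\cdot S^{3/2}\big)=O(n^{-7}\gamma^2Y').
\]
The contributions of $R$ and $h$ are smaller. By \eqref{abel},
\begin{equation}\label{kernel}
\ddot w^0=U'(s)e_++W'(y)e_-+O(n^{-7}\gamma^2Y').
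\end{equation}
In particular, $|\dot w^\perp|_2\ls vn^{-6}$.

In the same way, $\int(\widetilde U(\Phi_+)+\widetilde W(\Phi_-))\,dx=U(s)+W(y)+O(v^2n^{-9})$. Consider the energy
\[
\tfrac12|\dot w|_2^2+\tfrac12(Lw,w)-\int_\Omega\Big(\widetilde U(\Phi_+)+\widetilde W(\Phi_-)+\alpha_+\int_0^{\Phi_+}R\Big)dx .
\]
It is $O(v^2/n)$ initially, and its derivative is $-(h(\dot w),\dot w)=O(\gamma^4)$. Since $v^2/n$ increases with time, the energy remains $O(v^2/n)$. Now
\[
|\dot w^0|_2^2=\frac{(\dot s-\theta\dot y)^2}{1-\theta^2}+\dot y^2+|\dot w^\perp|_2^2 ,
\]
and $\dot y^2+|W(y)|\ls v^2/n$. Using Step 2, we conclude that
\[
(\dot s-\theta\dot y)^2=2(1-\theta^2)U(s)+O(v^2/n),
\]
that is,
\[
\dot s-\theta\dot y=v\Big(1+\frac{(1-\theta^2)q'}{\theta\sqrt n}+O(1/n)\Big).
\]
Hence $\dot\tau=\gamma(1+O(n^{-1/2}))$, and then $\dot y=vn^{-1/2}(q'+\eta')+O(v/n)$. This proves \eqref{speed}.

By \eqref{forces} and \eqref{kernel}, $\ddot s=O(\gamma^2Y')$, so that $\ddot\tau=O(\gamma^2n^{-1/2})$. Differentiating \eqref{coord} twice gives
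\[
\ddot y=\gamma^2Y'\big((1+O(n^{-1/2}))(q''+\eta'')+O(n^{-1/2})\big).
\]
On the other hand, \eqref{forces} and \eqref{kernel} give $\ddot y=\gamma^2Y'\big(q''+b(q+\eta)+O(n^{-1/3})\big)$. Therefore
\[
\eta''=b(q+\eta)+O(n^{-1/3}).
\]
Since $|\eta|\le1$, $|\eta''|\le K+1$ and $\eta'$ vanishes initially, we get $|\eta'|\le K+3$. Every bound in \eqref{boot} has now been improved, and the claim follows.

\emph{Step 4. Selection of a trajectory.}
Consider the first time at which a solution is on the boundary of \eqref{block}. Suppose that $\eta=\zeta+\rho$ at that time. Then $(\eta-\zeta-\rho)'\ge0$; at the initial time this follows from Lemma \ref{tube}(i). Moreover $(\eta-\zeta-\rho)''\ge d/2$, by Lemma \ref{tube}(ii) and \eqref{eta}. So the solution leaves the region immediately. The face $\eta=\zeta-\rho$ is treated symmetrically. The same conclusion holds on the faces $r_i=\pm\gamma^{3/2}$, by \eqref{ri} and the bound $\frac{d^2}{dt^2}\gamma^{3/2}=O(\gamma^{7/2})$.

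It follows that the first contact time depends continuously on $(p_0,\dots,p_\ell)$. Suppose that every solution made contact at some $\tau\le-n_0$. Then the values of
\[
\big((\eta-\zeta)/\rho,\ r_1\gamma^{-3/2},\dots,r_\ell\gamma^{-3/2}\big)
\]
at the contact time would define a retraction of the cube onto its boundary, which is impossible. So some solution satisfies \eqref{block} for all $-n_1\le\tau\le-n_0$.

Translate it so that $\tau(0)=-n_0$, and let $n_1\to\infty$. A subsequence converges in $H^3\times H^2$, locally uniformly on $(-\infty,0]$. The limit solves \eqref{weq} and inherits \eqref{size}--\eqref{speed}. It is continuous in $\cH$ by Duhamel's formula.
\end{proof}

The estimates \eqref{rule} and \eqref{Gest} hold for these solutions as well. By \eqref{weq} and \eqref{size},
\begin{equation}\label{point}
\|w\|_{H^4}\ls S,\qquad\|\dot w\|_{C^1}\ls\gamma,\qquad|\ddot w|_\infty\ls\gamma^{3/2}.
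\end{equation}

\subsection{Emission of pulses}

In this subsection and the next, we fix an integer $M\ge2000$ and consider a large $k$ with $M_k=M$. We write $\omega,N,J,c,\Psi$ for $\omega_k,N_k,J_k,c_k,\Psi_k$. Constants may now depend on $M$, and $o(1)$ refers to $k\to\infty$. All estimates are uniform in $\varsigma$ and in the other exponents $M_i$.

Let $\bw$ be a solution given by Lemma \ref{slow}. By \eqref{Phi} and \eqref{point}, $\Phi_+(t,\cdot)$ attains its maximum $\mu(t)$ at a unique point $x(t)=x_++O(S)$, and
\[
\mu=s+O(S^2),\qquad\dot\mu=\dot w(t,x(t))/\alpha_+=\dot s+O(vS).
\]
For $j\in I_k$, define $t_j$ by $\mu(t_j)=s_j$, and put
\[
x_j=x(t_j),\qquad\nu_j=\kappa_j\dot\mu(t_j).
\]
Then $\tau(t_j)=j+\frac12+O(N^{-29})$ and $|t_j|\gtrsim\omega^{99}$. By \eqref{speed} and Lemma \ref{tube}(i),
\begin{equation}\label{doppler}
\nu_j=\nu_j^0\Big(1+\frac{\theta\,\eta'(j+\frac12)}{|j+\frac12|^{1/2}}+O(1/N)\Big).
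\end{equation}
This is the Doppler shift mentioned in the introduction.

We next show that the $j$-th ripple acts as a point source of frequency $\nu_j$. Put
\[
F_j(t)=c\kappa_j^{3/2}\Psi\big(\kappa_j(\Phi_+(t)-s_j)\big),\qquad\Theta(\xi)=\int_{\R^3}\Psi(\xi-|x|^2)\,dx .
\]

\begin{lemma}[Point source approximation]\label{pulse}
There is $\beta_j\in[\frac12,2]$ such that $\vartheta_j(t)=c\beta_j\Theta(\nu_j(t-t_j))$ satisfies
\[
\int_{-\infty}^0\|F_j-\vartheta_j\delta_{x_j}\|_{V^*}dt+\int_{|t-t_j|\ge\omega^3}|\vartheta_j|\,dt\ls c\,\omega^{-3},\qquad
\int_\R|\vartheta_j|\,dt\ls c\,\omega^{-1+o(1)}.
\]
\end{lemma}

\begin{proof}
The function $\Psi$ is supported in $[-N^3,N^3]$, and $\|\Psi\|_{C^1}\ls1$. Hence $F_j$ and $\vartheta_j$ vanish for $t\le t_j-1$.

\emph{Late times.} Let $t\ge t_j+\omega^3$ and $\varrho^2=\mu(t)-s_j$. Since $v$ is increasing,
\[
\kappa_j\varrho^2\gtrsim\omega(t-t_j)\gg N^3 .
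\]
Rescale by $x=x(t)+\varrho x'$, and put $\widetilde\Phi(x')=\varrho^{-2}(\Phi_+(t,x)-\mu(t))$. On $\{|x'|\le3\}$, the function $\widetilde\Phi$ is close to $-|x'|^2$ in $C^2$ and bounded in $H^4$. A test function $\varphi\in V$ becomes a function of $x'$ whose $H^3$ norm on this ball is $\ls\|\varphi\|_V$.

The argument of $\Psi$ in $F_j$ is $\kappa_j\varrho^2(1+\widetilde\Phi)$. So $F_j$ is supported in $\frac12<|x'|<2$, where $|\nabla\widetilde\Phi|\gtrsim1$. Now $\Psi$ is the third derivative of a function which is bounded by $1$ and supported in $[-N^3,N^3]$. Three integrations by parts along $\nabla\widetilde\Phi/|\nabla\widetilde\Phi|^2$ give
\[
\|F_j(t)\|_{V^*}\ls c\kappa_j^{3/2}\varrho^3(\kappa_j\varrho^2)^{-3}\ls c\,(\omega(t-t_j))^{-3/2}.
\]
The same calculation with $\widetilde\Phi=-|x'|^2$ gives $|\Theta(\xi)|\ls\xi^{-3/2}$ for $\xi\ge2N^3$. Thus both tails have integral $O(c\,\omega^{-3})$. Since $|\Theta(\xi)|\ls N^{9/2}$ for $\xi\le2N^3$, the last assertion of the lemma also follows.

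\emph{Times near $t_j$.} Let $|t-t_j|\le\omega^3$. Here $\gamma=\omega^{-100+o(1)}$ and $\kappa_j=\omega^{1+o(1)}/\gamma$. By \eqref{point}, $F_j$ is supported where $|x-x_j|\ls\varrho_0:=(\gamma\omega^3)^{1/2}$. On this set, Taylor's formula and \eqref{point} give
\[
\Phi_+(t,x)-s_j=\dot\mu(t_j)(t-t_j)-H_j(x-x_j)+O\big(\varrho_0^{5/2}+\gamma\varrho_0\omega^3+\gamma^{3/2}\omega^6\big),
\]
where $H_j$ is a quadratic form close to $|\cdot|^2$. The remainder is $O(\gamma^{5/4}\omega^6)$.

In $(F_j(t),\varphi)$, drop this remainder and replace $\varphi$ by $\varphi(x_j)$. The result is $\vartheta_j(t)\varphi(x_j)$, with $\beta_j=(\det H_j)^{-1/2}$. The error is at most
\[
Cc\,\kappa_j^{3/2}\varrho_0^3\big(\kappa_j\gamma^{5/4}\omega^6+\varrho_0\big)\|\varphi\|_{C^1}\ls c\,\omega^{-12+o(1)}\|\varphi\|_V .
\]
Integrating over $|t-t_j|\le\omega^3$ completes the proof.
\end{proof}

\subsection{Separation of trajectories}

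The pulses are far smaller than the slow motion which carries them. We separate them from it by means of their high frequency in time. Put
\[
\cZ(w,w_1)=Pw_1+i\sqrt L\,Pw,\qquad\|Z\|_*=\big|(1-\omega^{-2}\Delta)^{-3/2}Z\big|_2,\qquad A=c\,\omega^{1/2}N^{3/2}.
\]
The norm dual to $\|\cdot\|_*$ is equivalent to $|\varphi|_2+\omega^{-3}\|\varphi\|_V$. Hence, uniformly in $\omega$,
\begin{equation}\label{weak}
\|Z\|_*\ls\omega^3\|Z\|_{V^*},\qquad\|\delta_x\|_*\ls\omega^{3/2},\qquad\|aZ\|_*\ls\|a\|_{H^3}\|Z\|_* ,
\end{equation}
where in the last inequality $\nabla a=0$ on $\partial\Omega$.

\begin{lemma}[Smooth background and pulses]\label{dec}
Let $m=2M$. There are functions $\bw_m$ and $Z_j$, $j\in I_k$, such that on $[-1,0]$
\begin{equation}\label{decomp}
\|\partial_t^m\bw_m\|_\cH\ls\omega^{m/2+o(1)},\qquad\Big\|\cZ(\bw-\bw_m)-\sum_{j\in I_k}Z_j\Big\|_*\ls c\,\omega^{o(1)},
\end{equation}
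and
\begin{equation}\label{Zj}
\begin{gathered}
|Z_j(0)|_2\asymp A,\qquad|(\sqrt L-\nu_j)Z_j(0)|_2\ls\omega N^{-3}A,\\
|Z_j(t)-e^{it\sqrt L}Z_j(0)|_2\ls|t|A .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\cG_k$ be obtained from $\cG$ by replacing $R$ with $\sum_{i<k}R_i$. Then
\[
\dot\bw=\cL\bw+\cG_k(\bw)+(0,F),\qquad F(t)=\sum_{i\ge k}R_i(\Phi_+(t)).
\]
The $i$-th term of $F$ vanishes unless $\tau\ge-N_i-1$. This corresponds to a time interval of length $O(N_i/\gamma_i)$. By \eqref{Rk}, $\|F\|_V\ls\omega^{-1}\gamma^4$, and the terms with $i>k$ have total norm $O(\gamma_{k+1}^8)=O(c\,\omega^{-3})$ in $L^1(-\infty,0;V)$. Lemma \ref{pulse} and \eqref{weak} now give
\begin{equation}\label{Fest}
\begin{gathered}
\int\Big\|F-\sum_j\vartheta_j\delta_{x_j}\Big\|_*dt+\int\|F\|_{V^*}dt\ls c\,\omega^{o(1)},\\
\int\|F\|_*dt\ls c\,\omega^{1/2+o(1)} .
\end{gathered}
\end{equation}
On the ball of radius $\gamma$ about $\bw(t)$, the map $\cG_k$ satisfies \eqref{Gest}. Since $\omega_{k-1}=\omega^{o(1)}$, each of its higher derivatives is $O(\omega^{o(1)})$. Consequently
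\begin{equation}\label{Gl}
\|\cG_k^{(l)}\|\le C_l\,\omega^{o(1)}\gamma^{3-l}\qquad(l\ge2).
\end{equation}

\emph{Step 1. Construction of the background.}
Let $\Lambda=\omega^{1/2}$ and $\bw_0=\bw$. For $1\le i\le m$ we solve
\begin{equation}\label{nudge}
\dot\bw_i=\cL\bw_i+\cG_k(\bw_i)-\Lambda Q(\bw_i-\bw_{i-1})
\end{equation}
on $(-\infty,0]$, in the following way. Put
\[
[\bz]=\sup_{t\le0}\gamma^{-1}\|\bz(t)\|_\cH,\qquad\cK\bz(t)=\int_{-\infty}^te^{(t-t')(\cL-\Lambda Q)}\bz(t')\,dt' .
\]
The semigroup in this formula is unitary on $P\cH$. On the finite-dimensional space $Q\cH$ its norm is at most $e^{-\Lambda(t-t')/2}$, so $[\Lambda\cK Q\bz]\le2[Q\bz]$. The difference $\bz_i=\bw-\bw_i$ has to satisfy
\begin{equation}\label{zi}
\bz_i=\cK\big(\cG_k(\bw)-\cG_k(\bw-\bz_i)+(0,F)+\Lambda Q\bz_{i-1}\big),\qquad\bz_0=0 .
\end{equation}
By \eqref{rule} and \eqref{Gest}, the right side has Lipschitz constant at most $\frac12$ on $\{[\bz_i]\le1\}$, provided that $n_0$ is large. This requirement on $n_0$ is independent of $k$ and $M$. Since $[\cK(0,F)]\ls\omega^{-1}$, the contraction principle gives successive solutions with $[\bz_i]\ls\omega^{-1}$.

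\emph{Step 2. Regularity in time.}
We show by induction on $i$ that
\begin{equation}\label{reg}
\begin{aligned}
{}[\partial_t^l\bw_i]&\ls\Lambda^l\omega^{o(1)}&&(1\le l\le i),\\
[\partial_t^lQ\bw_i]&\ls\Lambda^l\omega^{o(1)}&&(1\le l\le i+1).
\end{aligned}
\end{equation}
For $i=0$ this follows from \eqref{point}. For $i\ge1$ and $l=1,\dots,i$ in turn, differentiation of \eqref{nudge} gives
\[
\partial_t^l\bw_i=\cK\big(\cG_k'(\bw_i)\partial_t^l\bw_i+\mathcal R_l+\Lambda\partial_t^lQ\bw_{i-1}\big).
\]
Here $\mathcal R_l$ is a sum of derivatives of $\cG_k$ of order at least two, applied to lower time derivatives of $\bw_i$. By \eqref{Gl}, $\|\mathcal R_l\|_\cH\ls\Lambda^l\omega^{o(1)}\gamma^3$. The first term on the right is absorbed as in Step 1, and the first estimate in \eqref{reg} follows.

To justify the differentiation, apply this estimate first to backward difference quotients of $\partial_t^{l-1}\bw_i$. They have finite norm $[\,\cdot\,]$, and the resulting bound is independent of the step. Finally, the remaining derivative $\partial_t^{i+1}Q\bw_i$ is estimated by applying $\partial_t^iQ$ to \eqref{nudge}, since $\cL Q$ is bounded. This proves \eqref{reg}, and with it the first estimate in \eqref{decomp}.

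\emph{Step 3. The difference.}
Write $\bz_i=(z,z_1)$. Then
\[
\cG_k(\bw)-\cG_k(\bw_i)=(0,a_0z+a_1z_1),
\]
where $a_0$ and $a_1$ are the real functions given by the integral mean value formula. They satisfy $\|a_0\|_{H^3}+\|a_1\|_{H^3}\ls\gamma^{3/2}$. Their gradients vanish on $\partial\Omega$, because $a_0$ has compact support and $h''(0)=0$. Thus $Z=\cZ\bz_i$ solves
\begin{equation}\label{Zeq}
\dot Z=i\sqrt LZ+\Gamma(t)Z+PF+P(a_0Qz+a_1Qz_1),
\end{equation}
where
\[
\Gamma Z=P\big(a_0L^{-1/2}\operatorname{Im}Z+a_1\operatorname{Re}Z\big).
\]
The real-linear operator $\Gamma$ has norm $O(\gamma^{3/2})$ on $L^2$, on $H^1_0$, on $H^2\cap H_0^1$, and with respect to $\|\cdot\|_*$. By \eqref{rule},
\begin{equation}\label{finite}
\int_{-\infty}^0\gamma^{3/2}dt\ls1 .
\end{equation}
Therefore the propagator $E(t,t')$ of $i\sqrt L+\Gamma$ is uniformly bounded in all these norms, in both time directions.

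Let $A_i=\sup_t\|\cZ\bz_i\|_*$ and $B_i=\sup_t\|Q\bz_i\|_\cH$. From \eqref{Zeq}, \eqref{zi} and \eqref{Fest},
\[
A_i\ls B_i+c\,\omega^{1/2+o(1)},\qquad B_i\ls B_{i-1}+\Lambda^{-1}(A_i+B_i)+c\,\omega^{o(1)} .
\]
As $B_0=0$, it follows that $B_i\ls c\,\omega^{o(1)}$ for all $i\le m$.

Now take $i=m$ and apply Duhamel's formula to \eqref{Zeq}. For $|t'-t_j|\le\omega^3$ we have
\[
E(t_j,t')=e^{i(t_j-t')\sqrt L}+O(\gamma^{3/2}\omega^3).
\]
Together with \eqref{Fest} and Lemma \ref{pulse}, this gives the second estimate in \eqref{decomp}, with $Z_j(t)=E(t,t_j)Z_j^0$ and
\[
Z_j^0=\int_\R e^{i(t_j-t')\sqrt L}\vartheta_j(t')P\delta_{x_j}\,dt'=\frac{c\beta_j}{\nu_j}\,\widehat\Theta(\sqrt L/\nu_j)P\delta_{x_j}.
\]

\emph{Step 4. Size and frequency of the pulses.}
We have $\Theta(\xi)=2\pi\int_0^\infty\Psi(\xi-\xi')\sqrt{\xi'}\,d\xi'$. Taking Fourier transforms gives
\[
|\widehat\Theta(\nu)|=\tfrac12\pi^{3/2}|\nu|^{3/2}N^3\big|\widehat\chi(N^3(\nu-1))+\widehat\chi(N^3(\nu+1))\big| .
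\]
Here $\widehat\chi$ is rapidly decreasing and $\widehat\chi(0)>0$. Apply \eqref{weyl} on intervals of length comparable to $\omega N^{-3}\gg1$. We obtain
\[
|Z_j^0|_2^2\asymp c^2\omega^{-2}N^6\cdot\omega^3N^{-3}=A^2,
\]
as well as $\|Z_j^0\|_{H^1}\ls\omega A$ and $|(L-\nu_j^2)Z_j^0|_2\ls\omega^2N^{-3}A$.

The bounds on $E$ give $|Z_j(t)|_2\asymp A$ and $\|Z_j(t)\|_{H^1}\ls\omega A$. The last estimate in \eqref{Zj} then follows from Duhamel's formula. The commutator of $L$ with a multiplication operator has first order, so
\[
|(L\Gamma-\Gamma L)Z_j|_2\ls\gamma^{3/2}\omega A .
\]
Applying $L-\nu_j^2$ to the equation for $Z_j$, and using \eqref{finite}, we find
\[
|(L-\nu_j^2)Z_j(0)|_2\ls(\omega^2N^{-3}+\omega)A .
\]
Division by $\sqrt L+\nu_j$ proves the second estimate in \eqref{Zj}.
\end{proof}

\begin{lemma}[Separation]\label{sep}
For each $M\ge2000$ there is $k(M)$, independent of the sequence $(M_i)$, with the following property. Let $k\ge k(M)$ and $M_k=M$. Let $\bw$ and $\tilde\bw$ be solutions from Lemma \ref{slow}, with itineraries $\varsigma$ and $\tilde\varsigma$. If $\varsigma_j\varsigma_{j+1}\ne\tilde\varsigma_j\tilde\varsigma_{j+1}$ for some $j\in I_k$, then
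\[
\|\bw(0)-\tilde\bw(0)\|_X\ge c_k .
\]
\end{lemma}

\begin{proof}
Let $D\bw(t)=\bw(t)-\bw(t-1/\omega)$ and $m=2M$. By \eqref{decomp},
\[
\|D^m\bw_m(0)\|_\cH\ls\omega^{-m/2+o(1)}=c\,\omega^{o(1)}=o(A).
\]
By \eqref{Zj}, $Z_i(-l/\omega)=e^{-\mathrm il\nu_i/\omega}Z_i(0)+O(N^{-3}A)$ in $L^2$, for $i\in I_k$ and $0\le l\le m$; here $\mathrm i=\sqrt{-1}$. Since $J\le N^{1/4}$, we obtain
\begin{equation}\label{read}
D^m\cZ\bw(0)=\sum_{i\in I_k}(1-e^{-\mathrm i\nu_i/\omega})^mZ_i(0)+o(A)\qquad\text{in the norm }\|\cdot\|_* .
\end{equation}
The same formula holds for $\tilde\bw$. All the coefficients have modulus $\asymp1$, because $\nu_i/\omega\in[0.9,2.1]$.

By \eqref{doppler}, for $i\ne j$ both $\nu_i$ and $\tilde\nu_i$ are at distance $\gtrsim\omega/J$ from $\nu_j$. By \eqref{doppler} and Lemma \ref{tube}(iii), also $|\tilde\nu_j-\nu_j|\gtrsim\omega N^{-1/2}$.

Let $\Pi$ be the spectral projection onto $\{|\sqrt L-\nu_j|\le\omega/N\}$. On its range, $\|\cdot\|_*\asymp|\cdot|_2$. By \eqref{Zj}, $|\Pi Z_j(0)|_2\asymp A$, whereas every other pulse of either solution has a projection of size $O(N^{-2}A)$. Therefore \eqref{read} gives
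\[
|\Pi D^m\cZ(\bw-\tilde\bw)(0)|_2\gtrsim A .
\]
By \eqref{bilip}, the left side is $\ls\|\bw(0)-\tilde\bw(0)\|_X$. Since $A/c\to\infty$, the lemma follows.
\end{proof}

\subsection{Dimension of the global attractor}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a nondecreasing sequence $M_k\to\infty$, with $2000\le M_k\le2000+k$, which grows so slowly that $k\ge k(M_k)$ for all $k\ge k_1:=k(2000)$. This fixes the smooth function $f$ in \eqref{deff}. The numbers $c_k$ decrease to $0$, and $|\log c_k|\le M_k(k!)^2$.

Given $\beta\in\prod_{k\ge k_1}\{0,1\}^{I_k}$, choose $\varsigma$ with $\varsigma_j\varsigma_{j+1}=(-1)^{\beta(j)}$ for all $j\in\bigcup_{k\ge k_1}I_k$. Choose a corresponding solution $\bw$ from Lemma \ref{slow}, and set
\[
\Xi(\beta)=(u_*,0)+\bw(0).
\]
By \eqref{size} and \eqref{past}, $\Xi(\beta)\in\cA$. By Lemma \ref{sep}, the map $\Xi$ satisfies the hypothesis of Lemma \ref{crit}.
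\end{proof}

\section{Pullback attractors for a non-autonomous wave equation}

A time-dependent force can drive many modes into parametric resonance. No special domain or nonlinearity is then needed.

\begin{theorem}[Infinite-dimensional pullback attractor]\label{nonaut}
Let $\Omega\subset\R^3$ be any smooth bounded domain, let $h$ satisfy \eqref{h}--\eqref{deg}, and let $f(u)=u^3$. There is $g\in C^\infty(\bar\Omega\times\R)$, with all derivatives bounded and with $\sup|g|$ arbitrarily small, such that every fiber $\cA(t)$ contains, for every $K$, a bi-Lipschitz image of a ball in $\R^K$.
\end{theorem}

\begin{proof}
The notation in this proof is independent of \S5.

\emph{Step 1. A non-resonant equilibrium.}
Let $u_*=e^\psi\varphi$, where $\varphi>0$ is the first Dirichlet eigenfunction and $\psi\in C^\infty(\bar\Omega)$. Let $\omega_j^2$ and $e_j$ be the eigenvalues and normalized eigenfunctions of $L=-\Delta+3u_*^2$. We claim that, for a residual set of $\psi$, the spectrum is simple and
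\begin{equation}\label{nonres}
\omega_a\pm\omega_b\ne2\omega_j\qquad\text{for all $j$ and all }a\ne b .
\end{equation}
Each of these countably many conditions is open. Variations of $\psi$ produce every variation of the potential in $C_c^\infty(\Omega)$. A suitable variation splits a multiple eigenvalue at first order, as in \cite{Uh}. Suppose that a relation $\omega_a\pm\omega_b=2\omega_j$ between simple eigenvalues persisted under all variations. First-order perturbation theory would give
\[
e_a^2/\omega_a\pm e_b^2/\omega_b=2e_j^2/\omega_j ,
\]
and hence, after integration, $1/\omega_a\pm1/\omega_b=2/\omega_j$. With the plus sign this forces $\omega_a=\omega_b$. With the minus sign the left side is negative. So the claim follows from Baire's theorem. We fix such a $\psi$ for which $u_*$ is small in $C^2$.

\emph{Step 2. One stage.}
Fix $K$ and $\chi\in C_c^\infty(0,1)$ with $\int\chi=\log2$. On an interval $[t_*,t_*+1/\varepsilon]$ put
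\[
\bar u=u_*\Big(1+\varepsilon\chi(\varepsilon(t-t_*))\sum_{j\le K}\beta_j\sin2\omega_jt\Big),\qquad\beta_j=\frac{2\omega_j}{3|u_*e_j|_2^2},
\]
and define
\begin{equation}\label{defg}
g=\bar u_{tt}+h(\bar u_t)-\Delta\bar u+\bar u^3 .
\end{equation}
Let $e^{t\cL}$ be the group of $\ddot z+Lz=0$, and norm $\cH$ by powers of $L$ so that this group is unitary. For a solution $u$ of \eqref{eq}, put
\[
\by=e^{-t\cL}(u-\bar u,u_t-\bar u_t)=\sum_j(\xi_je_j,\ \omega_j\eta_je_j).
\]
By \eqref{hest},
\[
\dot\by=\varepsilon\chi\,\mathcal B(t)\by+\mathcal R(t,\by),\qquad
\mathcal B(t)=\Big(\sum_{j\le K}\beta_j\sin2\omega_jt\Big)e^{-t\cL}\mathcal Ce^{t\cL},
\]
where $\mathcal C(z,z_1)=(0,-6u_*^2z)$. The remainder satisfies $\mathcal R(t,0)=0$ and has Lipschitz constant $O(\varepsilon^2)$ on $\{\|\by\|_\cH\le\varepsilon^2\}$.

The operator $\mathcal C$ is compact on $\cH$. Hence $\mathcal B$ is a uniform limit, in operator norm, of trigonometric polynomials. By \eqref{nonres} and the choice of $\beta_j$, its mean value maps $(\xi_j,\eta_j)$ to $(\xi_j,-\eta_j)$ for $j\le K$, and annihilates all other modes. The primitive of $\mathcal B$ minus its mean is $o(1/\varepsilon)$ on the interval, uniformly in $t_*$.

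Integration by parts and Gronwall's inequality now give the following, for each sufficiently small $\varepsilon=\varepsilon_K$. On a ball of some radius $\varrho_K>0$ about $0$, the evolution of $\by$ over the interval has the form
\[
T_K+\Upsilon,\qquad\Upsilon(0)=0,\qquad\operatorname{Lip}\Upsilon\le\tfrac1{20}.
\]
Here $T_K$ doubles $\xi_j$ and halves $\eta_j$ for $j\le K$, and fixes the other modes.

\emph{Step 3. Concatenation.}
Let $K(n)$, $n\ge1$, be nondecreasing and tend to infinity so slowly that $\varrho_{K(n)}\gtrsim(2/3)^n$. Put $t_0=0$ and $t_n=t_{n-1}-1/\varepsilon_{K(n)}$. Use the stage with $K=K(n)$ on $[t_n,t_{n-1}]$, and put $\bar u=u_*$ for $t\ge0$. If the $\varepsilon_K$ were chosen small enough, the force \eqref{defg} has the stated properties. The values $\by_n=\by(t_n)$ satisfy
\[
\by_{n-1}=T_{K(n)}\by_n+\Upsilon_n(\by_n).
\]
Let $\Pi_n$ be the orthogonal projection onto the coordinates $\xi_1,\dots,\xi_{K(n)}$. Fix $n_0$ and a small $\mathbf x$ in the range of $\Pi_{n_0+1}$. The recurrence holds for all $n>n_0$ if, for all $n\ge n_0$,
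\begin{align*}
\by_n=2^{n_0-n}\mathbf x&-\sum_{n_0<i\le n}2^{i-n-1}\Pi_i\Upsilon_i(\by_i)\\
&+\sum_{i>n}T_{K(n+1)}\cdots T_{K(i-1)}(I-\Pi_i)\Upsilon_i(\by_i),
\end{align*}
where an empty product is the identity. Since $K(n)$ is nondecreasing, the linear operators in the last sum have norm at most $1$. In the norm $\sup_n(3/2)^n\|\by_n\|_\cH$, the right side therefore has Lipschitz constant at most $(2+2)/20$ on a small ball.

Its fixed point depends on $\mathbf x$ in a Lipschitz way and satisfies $\Pi_{n_0+1}\by_{n_0}=\mathbf x$. It defines a solution of \eqref{eq} which is bounded in the past. By \eqref{past}, $\cA(t_{n_0})$ contains a bi-Lipschitz image of a ball of dimension $K(n_0+1)$.

Let $t\ge t_{n_0}$. After shrinking the ball, the corresponding solutions stay close to $\bar u$ in $\cH$ up to time $t$. By \eqref{bilip} and invariance, $\cA(t)$ contains such an image too. Letting $n_0\to\infty$ completes the proof.
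\end{proof}

\section{Some remarks}

Theorem \ref{main} shows that non-degeneracy of the damping at the origin cannot be removed from the theorems on finite dimension recalled in \S1. Since the fractal dimension dominates the Hausdorff dimension, the equation constructed in \S5 has no finite-dimensional exponential attractor. Nor is its attractor the image of a subset of any $\R^K$ under a H\"older continuous map. All the trajectories used in the proof converge to the single equilibrium $u_*$ as $t\to-\infty$.

Both constructions involve only small velocities. The conditions on $h$ at infinity are used only to quote Lemma \ref{exist}. For other smooth increasing dampings with $h(0)=h'(0)=0$, such as $h(s)=s^5$, the conclusions hold for the set of values of solutions bounded in the past, and therefore for any attractor which the equation has.

Two questions remain. The nonlinearity in Theorem \ref{main} is smooth but not analytic, and the equilibrium $u_*$ is highly degenerate. We do not know whether an autonomous example exists with polynomial $f$. Also, Lemma \ref{dec} uses derivatives of $h$ of all orders, so our argument does not cover the dampings $|s|^{p-1}s$ when $p$ is not an odd integer.

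\begin{thebibliography}{99}

\bibitem{AA} S. Aubry and G. Abramovici, \textit{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D, 43(1990) 199--219.

\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \textit{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci., 24(2014) 277--304.

\bibitem{CL} I. Chueshov and I. Lasiecka, \textit{Long-time behavior of second order evolution equations with nonlinear damping}, Mem. Amer. Math. Soc., 195(2008), no. 912.

\bibitem{EKZ} A. Eden, V. Kalantarov and S. Zelik, \textit{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys, 68(2013) 199--226.

\bibitem{EZ} M. Efendiev and S. Zelik, \textit{Finite- and infinite-dimensional attractors for porous media equations}, Proc. London Math. Soc., 96(2008) 51--77.

\bibitem{Fe} E. Feireisl, \textit{Global attractors for semilinear damped wave equations with supercritical exponent}, J. Differential Equations, 116(1995) 431--447.

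\bibitem{GT} J. M. Ghidaglia and R. Temam, \textit{Attractors for damped nonlinear hyperbolic equations}, J. Math. Pures Appl., 66(1987) 273--319.

\bibitem{Ho} L. H\"ormander, \textit{The analysis of linear partial differential operators III}, Springer, Berlin, 1985.

\bibitem{KMY} J. L. Kaplan, J. Mallet-Paret and J. A. Yorke, \textit{The Lyapunov dimension of a nowhere differentiable attracting torus}, Ergodic Theory Dynam. Systems, 4(1984) 261--281.

\bibitem{LN} I. Lasiecka and V. Narciso, \textit{Stabilizing energy-critical wave equation to a finite dimensional attractor via nonlinear damping}, arXiv:2510.18042.

\bibitem{Pr} D. Pra\v z\'ak, \textit{On finite fractal dimension of the global attractor for the wave equation with nonlinear damping}, J. Dynam. Differential Equations, 14(2002) 763--776.

\bibitem{SCD} C. Sun, D. Cao and J. Duan, \textit{Non-autonomous dynamics of wave equations with nonlinear damping and critical nonlinearity}, Nonlinearity, 19(2006) 2645--2665.

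\bibitem{SYZ} C. Sun, M. Yang and C. Zhong, \textit{Global attractors for the wave equation with nonlinear damping}, J. Differential Equations, 227(2006) 427--443.

\bibitem{TYXZ} Z. Tang, S. Yan, Y. Xu and C. Zhong, \textit{Finite-dimensionality of attractors for wave equations with degenerate nonlocal damping}, Discrete Contin. Dyn. Syst., 45(2025).

\bibitem{TZ} D. Turaev and S. Zelik, \textit{Homoclinic bifurcations and dimension of attractors for damped nonlinear hyperbolic equations}, Nonlinearity, 16(2003) 2163--2198.

\bibitem{Uh} K. Uhlenbeck, \textit{Generic properties of eigenfunctions}, Amer. J. Math., 98(1976) 1059--1078.

\bibitem{Wa} T. Wa\.zewski, \textit{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math., 20(1947) 279--313.

\bibitem{ZW} S. Zhou and L. Wang, \textit{Kernel sections for damped non-autonomous wave equations with critical exponent}, Discrete Contin. Dyn. Syst., 9(2003) 399--412.

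\end{thebibliography}
\end{document}
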